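\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rv}{\rho^\vee}
\newcommand{\tv}{\theta^\vee}
\newcommand{\QQ}{Q\widetilde{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{asu}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Bethe Ansatz for quantum KdV opers}
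\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masoero and Raimondo proved that the connection coefficients of a quantum $\widehat{\mf g}$-KdV oper, with $\mf g$ simply laced, solve the $\QQ$ system and the Bethe Ansatz equations. We give a short self-contained proof. The diagonalisation of the cyclic element by means of a Coxeter element is replaced by one inequality between spectral radii, and the analysis consists of one contraction argument at $0$ and one at $\infty$. We also give short proofs of the normal form of these opers and of their trivial monodromy equations, and we count the opers of level one in all simply-laced types at once.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives an elementary proof of the main theorem of Masoero and Raimondo \cite{MR}, which attaches a solution of the Bethe Ansatz equations to a quantum $\widehat{\mf g}$-KdV oper. Throughout, $\mf g$ is a simply-laced simple Lie algebra with Coxeter number $h$.

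The theorem belongs to the ODE/IM correspondence. Dorey and Tateo \cite{DT} and Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ1} found that spectral determinants of anharmonic oscillators solve the Bethe Ansatz equations of the ground state of quantum KdV. Higher states were described in \cite{BLZ2} by adding singularities with trivial monodromy. Feigin and Frenkel \cite{FF} proposed a class of opers playing the same role for general $\mf g$. In a suitable gauge they read
\begin{equation}\label{eq:L}
\mc L=z\partial_z+f+b(z)+z(1+\la z^{-k})e_\theta,\qquad 0<k<1,
\end{equation}
where $f$ is a principal nilpotent element, $e_\theta$ is a highest root vector, and $b$ is a rational function with values in the Borel subalgebra. In each fundamental module one expands the solution which decays fastest at $\infty$ in a basis of Frobenius solutions at $0$. The coefficients are called $Q$ functions. The main theorem of \cite{MR}, which answers a conjecture of Frenkel and Hernandez \cite{FH}, is the following.

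\begin{description}
\item[Statement 1] The $Q$ functions are entire in $\la$ and gauge invariant. For every element of the Weyl group they solve the $\QQ$ system, and therefore the Bethe Ansatz equations (Theorem \ref{thm:QQ} and Corollary \ref{cor:BA} below).
\end{description}

The proof in \cite{MR} rests on the $\Psi$-system, a quadratic relation among the decaying solutions. This relation was proposed in \cite{DDMST}, studied further in \cite{Sun}, and proved by Masoero, Raimondo and Valeri \cite{MRV}. Its algebraic core is a description of the extreme eigenvalues and eigenvectors of the cyclic element $f+e_\theta$ in all fundamental modules. In \cite{MRV} this is obtained by realising $f+e_\theta$, after Kostant \cite{K59}, as an eigenvector of a Coxeter element. There are two later treatments. In \cite{MR2}, full bases of solutions at $\infty$ are constructed from the Levinson-type theorem of \cite{CGM}. Zeitlin \cite{Z} combines Kostant's theorem with group-valued bases at $0$ and $\infty$, brings the monodromy to Steinberg form, and obtains the $\QQ$ system from an identity for generalized minors. Both papers prove more than Statement 1.

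We keep the $\Psi$-system as the intermediate step, and shorten the way to it. Let $\mu_i$ be the spectral radius of $f+e_\theta$ in the $i$-th fundamental module. The spectrum is invariant under rotation by $2\pi/h$, and the exterior product of two eigenvectors with adjacent eigenvalues gives
\[
2\cos(\pi/h)\,\mu_i\leq\sum_{j\sim i}\mu_j ,
\]
where the sum runs over the neighbours of $i$ in the Dynkin diagram. Since $2\cos(\pi/h)$ is the Perron--Frobenius eigenvalue of the diagram, all these inequalities are equalities. The case of equality then gives the phases of the extreme eigenvalues, their simplicity, and the quadratic relation among the eigenvectors. This is the new step. It uses no Coxeter element, no case distinction, and not even the regularity of $f+e_\theta$.

The analytic steps are short versions of known methods. At $\infty$ we need one solution in each module, and we get it from a Volterra equation, as in \cite{Lev,MRV}. At $0$ we use a group-valued Frobenius solution, as in \cite{Z}, and we construct it by solving Magnus' equation \cite{Mag} for its logarithm. This treats rational and irrational $k$ together, under a weaker genericity condition than that of \cite{MR}. Beyond textbook facts on Lie algebras and linear differential equations, the only result quoted in the proof of Statement 1 is the value of the Perron--Frobenius eigenvalue of an $ADE$ graph.

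One correction to \cite{MR} is needed. When $1/(hk)$ is an integer, the $\QQ$ system contains an exponential factor which is missing there. We compute it, and we show in Remark \ref{rem:res} that it cannot be dropped. For all other $k$ our identity is exactly that of \cite{MR}.

We also reprove the two results which accompany Statement 1 in \cite{MR}.

\begin{description}
\item[Statement 2] A quantum KdV oper has a unique normal form in which the additional singularities are simple poles (Theorem \ref{thm:normal}).
\item[Statement 3] For $N$ additional singularities, the trivial monodromy conditions amount to $(2h-2)N$ algebraic equations in as many unknowns. For $N=1$ and generic parameters there are $\rank\mf g$ solutions (Theorem \ref{thm:mon} and Corollary \ref{cor:one}).
\end{description}

\subsection*{Organization of the paper}
Section \ref{sec:alg} contains the algebra, and Section \ref{sec:opers} describes the operators. Statement 1 is proved in Section \ref{sec:BA}. Statements 2 and 3 are proved in Section \ref{sec:add}, which is not used in the earlier sections.

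\section{Simple Lie algebras and the cyclic element}\label{sec:alg}

\subsection{Notation}
Let $\mf g=\mf n_-\oplus\mf h\oplus\mf n_+$ have rank $n$, Cartan matrix $C$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and Chevalley generators $e_i,\alpha_i^\vee,f_i$. Let $G$ be the simply connected group with Lie algebra $\mf g$. Put $\mf b_+=\mf h\oplus\mf n_+$ and $f=\sum_if_i$. The element $\rv\in\mf h$ defined by $\alpha_i(\rv)=1$ gives the principal gradation $\mf g=\bigoplus_d\mf g^d$, and $X^d$ denotes the component of $X$ in $\mf g^d$. The map $\ad f$ is injective on $\mf n_+$ and sends $\mf g^1$ onto $\mf h$. The highest root $\theta$ has height $h-1$.

We write $j\sim i$ if $C_{ij}=-1$. We put $\e_i=(-1)^{d_i}$, where $d_i$ is the distance from the node $1$ to the node $i$. Since the Dynkin diagram is a tree, $\e_j=-\e_i$ for $j\sim i$. We use the following classical property of the $ADE$ graphs \cite[\S1.4]{GHJ}: there are numbers $r_i>0$ such that
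\begin{equation}\label{eq:PF}
\sum_{j\sim i}r_j=2\cos(\pi/h)\,r_i,\qquad i=1,\dots,n .
\end{equation}

\subsection{The fundamental modules}
Let $V_i$ be the irreducible module with highest weight $\omega_i$ and highest weight vector $v_i$. A monomial $\cdots f_{j_2}f_{j_1}v_i$ vanishes unless $j_1=i$ and $j_2\sim i$. Therefore:
\begin{itemize}
\item[$(*)$] the weights $\omega_i$ and $\omega_i-\alpha_i$ of $V_i$ have multiplicity one, and every other weight is $\leq\omega_i-\alpha_i-\alpha_j$ for some $j\sim i$.
\end{itemize}
The vectors $v_i\wedge f_iv_i$ and $\bigotimes_{j\sim i}v_j$ are annihilated by $\mf n_+$, and they have the same weight
\[
\eta_i=2\omega_i-\alpha_i=\sum_{j\sim i}\omega_j .
\]
By complete reducibility there is a morphism of $G$-modules, introduced in \cite{MRV},
\[
m_i:\textstyle\bigwedge^2V_i\to\bigotimes_{j\sim i}V_j,\qquad m_i(v_i\wedge f_iv_i)=\bigotimes_{j\sim i}v_j .
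\]
For $\mf g=\mf{sl}_2$ the target is the trivial module $\bb C$.

For $X\in\mf g$, let $\tau_j(X)$ be the largest real part of an eigenvalue of $X$ in $V_j$. An eigenvalue is called \emph{maximal} if it is real, simple, and larger than the real part of every other eigenvalue.

\begin{lemma}\label{lem:ineq}
Let $X\in\mf g$ be semisimple, and let $u,u'\in V_i$ be linearly independent eigenvectors of $X$, with eigenvalues $\nu,\nu'$.
\begin{enumerate}
\item We have $\Re(\nu+\nu')\leq\sum_{j\sim i}\tau_j(X)$.
\item Suppose that equality holds, and that for each $j\sim i$ the element $X$ has a maximal eigenvalue in $V_j$, with eigenvector $u_j$. Then $m_i(u\wedge u')$ is a non-zero multiple of $\bigotimes_{j\sim i}u_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are invariant under $G$. We may thus assume that $X\in\mf h$ and that $\Re\alpha_j(X)\geq0$ for all $j$. Then $\tau_j(X)=\Re\omega_j(X)$. By $(*)$, the two largest real parts of eigenvalues in $V_i$, counted with multiplicity, are those of $\omega_i(X)$ and $(\omega_i-\alpha_i)(X)$. Their sum is $\Re\eta_i(X)$, which proves (1).

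In case (2), for $j\sim i$, the vector $u_j$ is a multiple of $v_j$. Moreover $\Re\alpha_j(X)>0$, because $f_jv_j$ is another eigenvector. By $(*)$, every weight $\omega\neq\omega_i,\omega_i-\alpha_i$ of $V_i$ then satisfies $\Re\omega(X)<\Re(\omega_i-\alpha_i)(X)$. On the other hand, equality in (1) forces both $\Re\nu$ and $\Re\nu'$ to be at least $\Re(\omega_i-\alpha_i)(X)$. Hence $u,u'$ span the same plane as $v_i,f_iv_i$.
\end{proof}

\subsection{The cyclic element}
For $\e=\pm1$ put $\Lambda_\e=f+\e e_\theta$, and let $\Lambda=\Lambda_1$. Since $f\in\mf g^{-1}$ and $e_\theta\in\mf g^{h-1}$, we have
\begin{equation}\label{eq:scale}
\Ad(e^{-s\rv})(f+e^{hs}e_\theta)=e^s(f+e_\theta),\qquad s\in\bb C .
\end{equation}

\begin{proposition}\label{prop:max}
The elements $\Lambda_\e$ are semisimple. The vector $e_\theta$ can be normalised so that, for every $i$, the element $\Lambda_{\e_i}$ has a maximal eigenvalue $\mu_i>0$ in $V_i$, with $\mu_1=1$ and
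\begin{equation}\label{eq:mass}
\sum_{j\sim i}\mu_j=2\cos(\pi/h)\,\mu_i .
\end{equation}
\end{proposition}

\begin{proof}
For semisimplicity we repeat Kostant's argument \cite{K59}. Give $V_1$ a Hermitian product for which $f_i^*=e_i$, and scale $e_\theta$ so that $[e_\theta,e_\theta^*]=\tv=\sum_ia_i\alpha_i^\vee$. The element $Y=e_\theta+\sum_i\sqrt{a_i}f_i$ satisfies $[Y,Y^*]=\tv-\sum_ia_i\alpha_i^\vee=0$, so it is semisimple. It is conjugate under $\exp\mf h$ to $f+ce_\theta$ for some $c\neq0$. By \eqref{eq:scale}, $f+ce_\theta$ is then semisimple for every $c\neq0$.

Let $\mu_i$ be the spectral radius of $\Lambda$ in $V_i$. It is positive, since $\Lambda$ is semisimple and non-zero. For each $i$, take any eigenvalue $\xi_i\mu_i$ of $\Lambda$ in $V_i$ with $|\xi_i|=1$. By \eqref{eq:scale} the spectrum of $\Lambda$ is invariant under multiplication by $e^{2\pi\ii/h}$. So $X_i=e^{-\pi\ii/h}\xi_i^{-1}\Lambda$ has the two distinct eigenvalues $e^{\pm\pi\ii/h}\mu_i$ in $V_i$, and Lemma \ref{lem:ineq}(1) gives
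\begin{equation}\label{eq:chain}
2\cos(\pi/h)\,\mu_i\leq\sum_{j\sim i}\tau_j(X_i)\leq\sum_{j\sim i}\mu_j .
\end{equation}
Multiply by $r_i$ and sum over $i$. By \eqref{eq:PF} the two outer sums coincide. Hence equality holds throughout \eqref{eq:chain}. This proves \eqref{eq:mass} and has two further consequences.

First, $\xi_i\mu_i$ is a simple eigenvalue. Otherwise Lemma \ref{lem:ineq}(1), applied to $\xi_i^{-1}\Lambda$, would give $2\mu_i\leq\sum_{j\sim i}\mu_j$, contradicting \eqref{eq:mass}.

Second, for $j\sim i$ the number $\tau_j(X_i)$ equals the spectral radius $\mu_j$, so it is itself an eigenvalue of $X_i$. In other words, $e^{\pi\ii/h}\xi_i\mu_j$ is an eigenvalue of $\Lambda$ in $V_j$.

By \eqref{eq:scale} we can rescale $e_\theta$ so that $\xi_1=\mu_1=1$. By induction on $d_i$, the number $e^{\pi\ii d_i/h}\mu_i$ is then an eigenvalue of $\Lambda$ in $V_i$. Again by \eqref{eq:scale}, $\Lambda_{\e_i}$ is conjugate to $e^{-\pi\ii d_i/h}\Lambda$. Thus the spectral radius $\mu_i$ of $\Lambda_{\e_i}$ is a simple eigenvalue, and so it is maximal.
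\end{proof}

From now on $e_\theta$ is any highest root vector with the properties stated in Proposition \ref{prop:max}. Let $\psi_i\in V_i$ be an eigenvector of $\Lambda_{\e_i}$ with eigenvalue $\mu_i$, and put $\gamma=e^{\pi\ii\rv/h}\in G$.

\begin{corollary}\label{cor:psi}
There are constants $c_i\neq0$ such that $m_i(\gamma^{-1}\psi_i\wedge\gamma\psi_i)=c_i\bigotimes_{j\sim i}\psi_j$.
\end{corollary}

\begin{proof}
We have $\Ad(\gamma^{\pm1})\Lambda_\e=e^{\mp\pi\ii/h}\Lambda_{-\e}$. So $\gamma^{\pm1}\psi_i$ are eigenvectors of $\Lambda_{-\e_i}$, with the distinct eigenvalues $e^{\pm\pi\ii/h}\mu_i$. By \eqref{eq:mass}, Lemma \ref{lem:ineq}(2) applies to $X=\Lambda_{-\e_i}$.
\end{proof}

\section{Quantum KdV opers}\label{sec:opers}

We consider the operators \eqref{eq:L} under three assumptions.

\begin{asu}\label{asu1}
The function $b$ is rational, takes values in $\mf b_+$, and is finite at $0$ and at $\infty$.
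\end{asu}

\begin{asu}\label{asu2}
The monodromy about each pole of $b$ is trivial, for every $\la\in\bb C$ and in every finite-dimensional module.
\end{asu}

\begin{asu}\label{asu3}
We have $f+b(0)=\Ad(g_0)\ell$ with $g_0\in G$ and $\ell\in\mf h$. Moreover $\alpha(\ell)\neq m+m'(1-k)$ for all roots $\alpha$ and all integers $m,m'\geq0$ not both zero.
\end{asu}

\begin{remark}\label{rem:compare}
These assumptions hold in the setting of \cite[Section 5]{MR}, where $k$ is denoted $\hat k$. The operators used there have trivial monodromy and are of the form
\[
\partial_z+f+\sum_{d\geq1}s^d(z)+z^{1-h}(1+\la z^{-k})e_\theta ,
\]
with $s^d$ rational, $\mf g^d$-valued, and $O(z^{-d-1})$ at $0$ and at $\infty$. Conjugating by $z^{\rv}$ and multiplying by $z$ we obtain \eqref{eq:L}, with $b=-\rv+\sum_dz^{d+1}s^d$. The element $f+b(0)$ is conjugate to $f+\ell$, where $\ell$ is the element $r-\rv$ of \cite{MR}. It is assumed there that $f+\ell$ is semisimple, so that it is conjugate to $\ell$. It is also assumed that no difference of two eigenvalues of $\ell$ in a module $V_i$ is a non-zero element of $\bb Z+k\bb Z$. Since every root is a difference of two weights of $V_1$, Assumption \ref{asu3} follows.
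\end{remark}

We use the coordinate $t=\log z$, denote $\partial_t=z\partial_z$ by a dot, and put $q=e^{\pi\ii k}$. Together with $\mc L=\mc L_1$ we consider
\[
\mc L_\e=z\partial_z+f+b(\e z)+\e z(1+\la z^{-k})e_\theta,\qquad\e=\pm1 .
\]
The operator $\mc L_{\e_i}$ corresponds to the twisted operator $\mc L^{p(i)/2}$ of \cite{MR}. For a function $y(t,\la)$ we put
\[
y^\pm(t,\la)=y(t\pm\pi\ii,q^{\pm1}\la).
\]
These substitutions change the sign of $z$ and preserve $\la z^{-k}$. Hence they turn solutions of $\mc L_\e y=0$ into solutions of $\mc L_{-\e}y=0$.

By Assumption \ref{asu2}, every local solution extends to a single-valued function on the $t$-plane with the poles removed. The extension is holomorphic in $\la$ if the local solution is. This is the only use of Assumption \ref{asu2}.

A \emph{gauge transformation} is the conjugation by $g=\exp Y(z)$, with $Y$ rational and $\mf n_+$-valued. It fixes the last term of \eqref{eq:L} and replaces $b$ by another rational $\mf b_+$-valued function $\tilde b$.

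\begin{lemma}\label{lem:gauge}
The function $Y$ is finite at every point of $\bb P^1$ where $b$ and $\tilde b$ are finite.
\end{lemma}

\begin{proof}
For $d\geq0$, the component of degree $d$ of $g\mc Lg^{-1}$ expresses $[Y^{d+1},f]$ as a polynomial in $b$, $\tilde b$, $Y^1,\dots,Y^d$ and $\dot Y^1,\dots,\dot Y^d$. The operator $z\partial_z$ preserves finiteness at each point of $\bb P^1$, and $\ad f$ is injective on $\mf n_+$. The claim follows by induction on $d$.
\end{proof}

\section{Solutions of the Bethe Ansatz}\label{sec:BA}

In this section Assumptions \ref{asu1}, \ref{asu2} and \ref{asu3} are in force.

\subsection{The singularity at $0$}
Put
\[
A(z,\zeta)=f+b(z)+(z+\zeta)e_\theta,\qquad D=z\partial_z+(1-k)\zeta\partial_\zeta ,
\]
so that $\mc L_\e=z\partial_z+A(\e z,\e\la z^{1-k})$.

\begin{proposition}\label{prop:zero}
There is a unique holomorphic germ $F:(\bb C^2,0)\to G$ such that $F(0,0)=g_0$ and $DF+AF=F\ell$. The function
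\[
\Phi_\e=F(\e z,\e\la z^{1-k})\,z^{-\ell}
\]
extends to a $G$-valued solution of $\mc L_\e\Phi_\e=0$, which is entire in $\la$ and satisfies
\begin{equation}\label{eq:Phi}
\Phi_\e^\pm=\Phi_{-\e}\,e^{\mp\pi\ii\ell}.
\end{equation}
\end{proposition}

\begin{proof}
Write $F=g_0e^X$ and $a=\Ad(g_0^{-1})A-\ell$, so that $X$ and $a$ vanish at the origin. The equation becomes $(De^X)e^{-X}+\ell-e^{\ad X}\ell+a=0$. The first three terms add up to $\frac{e^{\ad X}-1}{\ad X}(DX+[\ell,X])$. So we have to solve
\begin{equation}\label{eq:magnus}
(D+\ad\ell)X=-\frac{\ad X}{e^{\ad X}-1}\,a .
\end{equation}
Choose a norm on $\mf g$ with $|[X,Y]|\leq|X||Y|$. For $\delta>0$, consider the Banach Lie algebra of series $X=\sum X_{mm'}z^m\zeta^{m'}$ without constant term, with norm $\sum|X_{mm'}|\delta^{m+m'}$. The operator $D+\ad\ell$ acts on $X_{mm'}$ as $m+m'(1-k)+\ad\ell$. This is invertible by Assumption \ref{asu3}, and its inverse tends to $0$ as $m+m'\to\infty$. Hence $(D+\ad\ell)^{-1}$ is bounded independently of $\delta$.

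The series of $u/(e^u-1)$ has radius of convergence $2\pi$, and $\|a\|=O(\delta)$. So on the unit ball the right-hand side of \eqref{eq:magnus} has norm and Lipschitz constant $O(\delta)$. For small $\delta$, the contraction principle gives a unique solution in that ball. Every holomorphic germ vanishing at the origin lies in the ball for small $\delta$, so $F$ is unique.

For $\la$ in a given disc, $\Phi_\e$ is defined for small $|z|$ and solves $\mc L_\e\Phi_\e=0$ there. It extends by the differential equation. Finally, the substitutions $y\mapsto y^\pm$ change the sign of both arguments of $F$, which gives \eqref{eq:Phi}.
\end{proof}

Let $\{v_\omega\}$ be a basis of weight vectors of $V_i$, the weights being repeated according to multiplicity. The solutions $\chi_\omega=\Phi_{\e_i}v_\omega$ form a basis for every $\la$. Each is the product of $z^{-\omega(\ell)}$ and of an analytic function of $z$ and $\la z^{-k}$, which tends as $z\to0$ to the eigenvector $g_0v_\omega$ of $f+b(0)$. This is the expansion which defines the Frobenius solutions in \cite{MR}.

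\subsection{The singularity at $\infty$}
For $|z|^k>|\la|$ put
\[
p=z^{1/h}(1+\la z^{-k})^{1/h}=\sum_{s\geq0}\binom{1/h}{s}\la^se^{(1/h-sk)t},\qquad p^{\rv}=z^{\rv/h}(1+\la z^{-k})^{\rv/h}.
\]
Let $S$ be the termwise primitive of $p$ with respect to $t$, where the primitive of $e^{ct}$ is $e^{ct}/c$ for $c\neq0$ and $t$ for $c=0$. Define
\[
\kappa(\la)=\begin{cases}
2\pi\sin(\pi/h)\binom{1/h}{s}\la^s&\text{if $s=1/(hk)$ is an integer},\\
0&\text{otherwise}.
\end{cases}
\]
The substitutions $y\mapsto y^\pm$ multiply each term of $p$ by $e^{\pm\pi\ii/h}$ and add $\pm\pi\ii$ to $t$. Therefore
\begin{equation}\label{eq:S}
(p^{\rv})^\pm=p^{\rv}\gamma^{\pm1},\qquad S^++S^-=2\cos(\pi/h)\,S-\kappa(\la).
\end{equation}

\begin{proposition}\label{prop:infty}
Let $V$ be a finite-dimensional module in which $\Lambda_\e$ has a maximal eigenvalue $\mu$, with eigenvector $\psi$. For each $\la$ there is exactly one $V$-valued solution of $\mc L_\e\Psi=0$ such that
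\begin{equation}\label{eq:asym}
\Psi=e^{-\mu S}p^{\rv}\big(\psi+o(1)\big)
\end{equation}
as $z\to\infty$ on the ray $\arg z=0$. This solution is entire in $\la$, and \eqref{eq:asym} also holds on the rays $\arg z=\pm\pi$.
\end{proposition}

\begin{proof}
Let $\la$ range over a fixed disc centred at $0$. Choose $X\in\mf g^1$ with $[X,f]=b^0(\infty)+\rv/h$, and substitute $\Psi=e^{-\mu S}e^Xp^{\rv}v$. Since $e^Xp^{\rv}=p^{\rv}e^{X/p}$, condition \eqref{eq:asym} means that $v\to\psi$. The equation becomes
\begin{equation}\label{eq:v}
\dot v+p\,(\Lambda_\e-\mu)v+Rv=0,\qquad R=\frac{\dot p}{p}\rv+\sum_{d\geq0}p^{-d}\,\tilde b^d(\e z),
\end{equation}
where $f+\tilde b=e^{-\ad X}(f+b)$. By the choice of $X$ we have $\tilde b^0(\infty)=-\rv/h$, while $\dot p/p=1/h+O(|z|^{-k})$. Hence $R=O(|z|^{-\delta})$ with $\delta=\min(k,1/h)$.

We pass to the variable $x=z^{1/h}$ and work in the sector $\Omega=\{|\arg(x-x_0)|<3\pi/4\}$, with $x_0>0$ large. Define
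\[
(Kv)(x)=\int_x^{x+\infty}e^{(S(x')-S(x))(\Lambda_\e-\mu)}R(x')\,v(x')\,\frac{h\,dx'}{x'},
\]
where the path is the horizontal half-line, which lies in $\Omega$.

On $\Omega$ we have $|x|\geq x_0/\sqrt2$, so $dS/dx=h(1+\la x^{-hk})^{1/h}$ tends uniformly to $h$ as $x_0\to\infty$. Since $\mu$ is maximal, for large $x_0$ we get $\Re\big((\nu-\mu)\,dS/dx\big)\leq0$ on $\Omega$ for every eigenvalue $\nu$ of $\Lambda_\e$. As $\Lambda_\e$ is diagonalisable, the exponential in the integral is bounded. Moreover $|x+s|\geq(|x|+s)/3$ for $x\in\Omega$ and $s\geq0$. It follows that
\begin{equation}\label{eq:K}
|(Kv)(x)|\leq c\,|x|^{-h\delta}\sup_{s\geq0}|v(x+s)|,
\end{equation}
with $c$ independent of $x_0$ and $\la$.

For large $x_0$, $K$ is therefore a contraction on the bounded holomorphic functions of $(x,\la)$. The solution of $v=\psi+Kv$ satisfies \eqref{eq:v}, as one sees by differentiating along horizontal lines. By \eqref{eq:K} it tends to $\psi$ as $x\to\infty$ in $\Omega$. The rays $\arg z=0,\pm\pi$ are the rays $\arg x=0,\pm\pi/h$, and they eventually lie in $\Omega$ because $h\geq2$.

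For uniqueness, let $v$ solve \eqref{eq:v} and tend to $0$ on the positive axis. Variation of constants between $x$ and a point tending to $+\infty$ gives $v=Kv$ on that axis, so $v=0$ by \eqref{eq:K}. In particular, the solutions constructed for different discs agree, and $\Psi$ is entire in $\la$.
\end{proof}

We denote by $\Psi_i$ the solution given by $V=V_i$, $\e=\e_i$ and $\psi=\psi_i$. It is the subdominant solution of \cite{MR}. There the series for $p$ is truncated, which changes $S$ and $\log p$ by $o(1)$ and does not affect \eqref{eq:asym}.

\subsection{The $\Psi$-system}

\begin{proposition}\label{prop:Psi}
For every $i$,
\begin{equation}\label{eq:Psi}
m_i(\Psi_i^-\wedge\Psi_i^+)=c_i\,e^{\mu_i\kappa(\la)}\bigotimes_{j\sim i}\Psi_j .
\end{equation}
\end{proposition}

\begin{proof}
Both sides solve $\mc L_{-\e_i}y=0$ in $\bigotimes_{j\sim i}V_j$. In this module $\Lambda_{-\e_i}$ has the maximal eigenvalue $\mu=\sum_{j\sim i}\mu_j$. By \eqref{eq:asym} on the rays $\arg z=\pm\pi$, we have $\Psi_i^\pm=e^{-\mu_iS^\pm}p^{\rv}(\gamma^{\pm1}\psi_i+o(1))$ on the ray $\arg z=0$. By \eqref{eq:S}, \eqref{eq:mass} and Corollary \ref{cor:psi}, on this ray both sides of \eqref{eq:Psi} have the form
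\[
c_i\,e^{\mu_i\kappa(\la)}e^{-\mu S}p^{\rv}\Big(\bigotimes_{j\sim i}\psi_j+o(1)\Big).
\]
They coincide by the uniqueness in Proposition \ref{prop:infty}.
\end{proof}

\subsection{The $\QQ$ system and the Bethe Ansatz}
The $Q$ functions are the coefficients in the expansion $\Psi_i=\sum_\omega Q_\omega(\la)\chi_\omega$. Equivalently, they are the components of the vector
\[
\mathbf Q_i(\la)=\Phi_{\e_i}^{-1}\Psi_i\in V_i ,
\]
which does not depend on $t$. For $\sigma$ in the Weyl group, let $Q^{(i)}_\sigma$ and $\widetilde Q^{(i)}_\sigma$ be the components of $\mathbf Q_i$ of weights $\sigma\omega_i$ and $\sigma(\omega_i-\alpha_i)$.

\begin{theorem}\label{thm:QQ}
Let $\mc L$ satisfy Assumptions \ref{asu1}, \ref{asu2} and \ref{asu3}. The $Q$ functions are entire, and they are invariant under gauge transformations between such operators. For every $\sigma$ in the Weyl group, the solutions $\chi_\omega$ can be rescaled by constants so that, for all $i$,
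\begin{equation}\label{eq:QQ}
\begin{split}
e^{\mu_i\kappa(\la)}\prod_{j\sim i}Q^{(j)}_\sigma(\la)
={}&e^{\pi\ii\vartheta_i}\,Q^{(i)}_\sigma(q^{-1}\la)\,\widetilde Q^{(i)}_\sigma(q\la)\\
&-e^{-\pi\ii\vartheta_i}\,Q^{(i)}_\sigma(q\la)\,\widetilde Q^{(i)}_\sigma(q^{-1}\la).
\end{split}
\end{equation}
Here $q=e^{\pi\ii k}$, $\vartheta_i=(\sigma\alpha_i)(\ell)$, and $\kappa=0$ unless $1/(hk)$ is an integer.
\end{theorem}

\begin{proof}
The vectors $\mathbf Q_i$ are entire by Propositions \ref{prop:zero} and \ref{prop:infty}.

A gauge transformation $g$ between two such operators is finite at $0$ and $\infty$, by Lemma \ref{lem:gauge}. So $g(\e z)\Phi_\e$ is the Frobenius solution of the new operator, with $g_0$ replaced by $g(0)g_0$. Also $g(\e_iz)\Psi_i$ satisfies \eqref{eq:asym}, because $p^{-\rv}g\,p^{\rv}\to1$. Thus $\mathbf Q_i$ is unchanged.

By \eqref{eq:Phi} we have $\Psi_i^\pm=\Phi_{-\e_i}e^{\mp\pi\ii\ell}\mathbf Q_i(q^{\pm1}\la)$, while $\Psi_j=\Phi_{-\e_i}\mathbf Q_j(\la)$ for $j\sim i$. Since $\Phi_{-\e_i}$ takes values in $G$, it commutes with $m_i$ and cancels from \eqref{eq:Psi}:
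\[
m_i\big(e^{\pi\ii\ell}\mathbf Q_i(q^{-1}\la)\wedge e^{-\pi\ii\ell}\mathbf Q_i(q\la)\big)=c_i\,e^{\mu_i\kappa(\la)}\bigotimes_{j\sim i}\mathbf Q_j(\la).
\]
In the source and in the target of $m_i$, the subspaces of weight $\sigma\eta_i$ are the lines spanned by $v_{\sigma\omega_i}\wedge v_{\sigma(\omega_i-\alpha_i)}$ and by $\bigotimes_{j\sim i}v_{\sigma\omega_j}$, and $m_i$ maps the first onto the second. Indeed this holds for $\sigma=1$ by $(*)$, and a representative of $\sigma$ in $G$ gives the general case. The component of weight $\sigma\eta_i$ of the last identity is therefore \eqref{eq:QQ}, up to a non-zero constant factor on one side. We remove this factor by rescaling $v_{\sigma(\omega_i-\alpha_i)}\in V_i$, which affects only the $i$-th equation.
\end{proof}

\begin{corollary}\label{cor:BA}
Put $\beta_j=(\sigma\omega_j)(\ell)$. Suppose that $1/(hk)$ is not an integer, and let $\la^*$ be a zero of $Q^{(i)}_\sigma$. Then the Bethe Ansatz equation
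\[
\prod_{j=1}^ne^{-2\pi\ii\beta_jC_{ij}}\,\frac{Q^{(j)}_\sigma(q^{C_{ij}}\la^*)}{Q^{(j)}_\sigma(q^{-C_{ij}}\la^*)}=-1
\]
holds if the denominators are non-zero, and it always holds with the denominators cleared. If $1/(hk)$ is an integer, the same is true with right-hand side $-e^{\mu_i(\kappa(q\la^*)-\kappa(q^{-1}\la^*))}$.
\end{corollary}

\begin{proof}
Denote the left-hand side of \eqref{eq:QQ} by $\Pi(\la)$. Then
\begin{align*}
\Pi(q\la^*)&=-e^{-\pi\ii\vartheta_i}Q^{(i)}_\sigma(q^2\la^*)\,\widetilde Q^{(i)}_\sigma(\la^*),\\
\Pi(q^{-1}\la^*)&=e^{\pi\ii\vartheta_i}Q^{(i)}_\sigma(q^{-2}\la^*)\,\widetilde Q^{(i)}_\sigma(\la^*).
\end{align*}
Hence $e^{-2\pi\ii\vartheta_i}Q^{(i)}_\sigma(q^2\la^*)\Pi(q^{-1}\la^*)=-Q^{(i)}_\sigma(q^{-2}\la^*)\Pi(q\la^*)$. This is the claim, since $\vartheta_i=\sum_jC_{ij}\beta_j$.
\end{proof}

This completes the proof of Statement 1.

\begin{remark}\label{rem:res}
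The hypotheses of \cite{MR} allow $1/(hk)$ to be an integer, but the identity stated there has no factor $e^{\mu_i\kappa}$. The factor is necessary. For $\mf g=\mf{sl}_2$ and $k=1/2$, the right-hand side of \eqref{eq:QQ} equals $e^{\pi\la}$, which is not constant. Another choice of the primitive $S$ does not help: adding an entire function $\varphi(\la)$ to $S$ multiplies that side by the even function $e^{-\varphi(\ii\la)-\varphi(-\ii\la)}$. This example is the free-fermion point studied in \cite{MRu}. The $\QQ$ system of \cite{Z} also carries a factor determined by the change of the phase under rotation.
\end{remark}

\section{The additional singularities}\label{sec:add}

In this section we keep only Assumption \ref{asu1}. We quote two facts due to Kostant \cite{K63,K78}: every element of $f+\mf b_+$ is regular, and two elements of $f+\mf b_+$ which are conjugate under $G$ are conjugate under $\exp\mf n_+$.

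\subsection{The normal form}
Let $w_1,\dots,w_N$ be the poles of $b$. Near a pole $w$ we use the coordinate $x=1-w/z$. The condition of Feigin and Frenkel at the additional singularities, in the form in which it enters \cite[Section 6]{MR}, is the following.

\begin{asu}\label{asu4}
At each pole the functions $x^{d+1}b^d$ are finite, and the value of $f-\rv+\sum_dx^{d+1}b^d$ at $x=0$ is conjugate to $f-\rv-\tv$.
\end{asu}

\begin{theorem}\label{thm:normal}
Let $\mc L$ satisfy Assumptions \ref{asu1} and \ref{asu4}, and fix $\ell\in\mf h$ such that $f+b(0)$ is conjugate to $f+\ell$. Then $\mc L$ is gauge equivalent to exactly one operator \eqref{eq:L} with
\begin{equation}\label{eq:normal}
b(z)=\ell+\sum_{j=1}^N\frac{z}{z-w_j}R_j,\qquad R_j\in-\tv+\mf n_+ .
\end{equation}
\end{theorem}

\begin{proof}
After a constant gauge transformation we have $b(0)=\ell$. We treat the poles one at a time. At a pole $w$, write
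\[
x\cdot x^{\rv}(z\partial_z+f+b)x^{-\rv}=(1-x)x\partial_x+\sum_{s\geq0}B_sx^s ,
\]
with $B_0\in f+\mf b_+$ and $B_s\in\mf b_+$ for $s\geq1$. The function $xb$ is finite at $w$, with value in $-\tv+\mf n_+$, exactly when $B_0=f-\rv-\tv$ and no $B_s$ has a component in $\mf g^{>s}=\bigoplus_{d>s}\mf g^d$.

We reach this form by conjugating with $\exp(x^sY)$, where $Y\in\mf g^{>s}$, for $s=0,\dots,h-2$ in turn. For $s=0$ we use Assumption \ref{asu4} and Kostant's result. For $s\geq1$ the conjugation preserves $B_0,\dots,B_{s-1}$ and subtracts $(s+\ad B_0)Y$ from $B_s$. The map $s+\ad B_0$, followed by the projection onto $\mf g^{>s}$, is triangular in the basis of root vectors of $\mf g^{>s}$. Its diagonal entries are $s-\Ht\alpha-\alpha(\tv)<0$. So the unwanted part of $B_s$ can be removed.

For $\mc L$ these steps are the gauge transformations $\exp\big(\sum_{d>s}x^{s-d}Y^d\big)$. The exponent is a polynomial without constant term in $1/x=z/(z-w)$. Thus they equal $1$ at $z=0$ and are holomorphic on $\bb P^1\setminus\{w\}$. They preserve the value $b(0)$, Assumptions \ref{asu1} and \ref{asu4}, and the form already reached at other poles. At the end, \eqref{eq:normal} is the partial fraction decomposition of $b$.

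Now let $g$ transform one operator of the form \eqref{eq:normal} into another, with coefficients $\tilde R_j$. By Lemma \ref{lem:gauge}, $g$ can have poles only at the points $w_j$. Suppose that in $V_1$ we have $g=Tx^{-m}+\cdots$ near $w_j$, with $m\geq1$ and $T\neq0$. The most singular term of the gauge equation gives $mT=\tilde R_jT-TR_j$. The weights occurring in $T$ are sums of positive roots. If $\beta$ is one of least height, we obtain $m=-\beta(\tv)\leq0$, a contradiction. Hence $g=\exp Y$ is constant, and it fixes $f+\ell$. The component of $Y$ of least degree is then annihilated by $\ad f$, so $Y=0$.
\end{proof}

\subsection{Trivial monodromy}
Normalise the invariant form by $(\tv|\tv)=2$, and let $\mf g=\bigoplus_{s=-2}^2\mf g_s$ be the decomposition into eigenspaces of $\ad\tv$. We have $\mf g_{\pm2}=\bb Ce_{\pm\theta}$, and $[X,e_{\pm\theta}]=\pm(\tv|X)e_{\pm\theta}$ for $X\in\mf g_0$. The trace of $\ad\tv$ on $\mf n_+$ is $2(h-1)$, so $\dim\mf g_1=2h-4$.

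Let $U=\exp(\mf g_1\oplus\mf g_2)$. Fix a pole $w=w_j$ of \eqref{eq:normal}, and let $\eta\in\mf n_+$ be the component of $R_j+\tv$ in $\mf g_0$. Since $\ad(-\tv+\eta)$ is invertible on $\mf g_1$ and on $\mf g_2$, there is a unique $u\in U$ with $R_j=\Ad(u)(-\tv+\eta)$. Put
\[
M(z)=\Ad(u^{-1})\Big(f+\ell+\sum_{l\neq j}\frac{z}{z-w_l}R_l\Big),
\]
and let $M_s$ and $\dot M_s$ be the components in $\mf g_s$ of $M(w)$ and $\dot M(w)$.

\begin{theorem}\label{thm:mon}
The monodromy at $w$ is trivial for every $\la$ if and only if $\eta=0$ and
\begin{equation}\label{eq:mon}
M_1=0,\qquad(\tv|M_0)=k,\qquad kw\,e_\theta=(1-k)M_2-\dot M_2 .
\end{equation}
\end{theorem}

Once $\eta=0$, each pole thus contributes $2h-2$ scalar unknowns $(w,u)$ and $2h-2$ algebraic equations.

\begin{proof}
We use a shearing transformation, as in \cite{BV}. Shift $t$ so that $z=we^t$. Then $z/(z-w)=1/t+1/2+O(t)$, and
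\[
u^{-1}\mc Lu=\partial_t+\frac{-\tv+\eta}{t}+a+a't+O(t^2).
\]
Denoting components in $\mf g_s$ by subscripts, we have $a_1=M_1$, $(\tv|a_0)=(\tv|M_0)-1$, and
\[
a_2=M_2+(w+\la w^{1-k})e_\theta,\qquad a_2'=\dot M_2+\big(w+(1-k)\la w^{1-k}\big)e_\theta .
\]
Conjugation by the single-valued function $t^{-\tv}$ gives an operator with polar part $a_2/t^2+(\eta+a_1+a_2')/t$, whose components in $\mf g_{-1}$ and $\mf g_{-2}$ are $O(t)$ and $O(t^2)$. A further conjugation by $\exp(-a_2/t)$ leaves a simple pole with residue
\[
Z=\eta+a_1+a_2'+(\tv|a_0)a_2\in\mf n_+ .
\]
Since $Z$ is nilpotent, the monodromy is conjugate to $e^{-2\pi\ii Z}$, and it is trivial if and only if $Z=0$. The components of $Z$ in $\mf g_0$ and $\mf g_1$ give $\eta=0$ and $M_1=0$. The component in $\mf g_2$ is affine in $\la$, and its two coefficients give the last two equations in \eqref{eq:mon}.
\end{proof}

\subsection{The case of one singularity}
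In \cite{MR} the following count is carried out in type $A_n$ and sketched in type $D_n$.

\begin{corollary}\label{cor:one}
Let $N=1$, and suppose that the values $\alpha(\ell)$ of the roots are pairwise distinct. For all but finitely many $k$, exactly $n$ operators of the form \eqref{eq:normal} have trivial monodromy for every $\la$. Their poles are the solutions $w$ of
\[
\det\Big(k+\ad\Big(f+\ell-\frac{kw}{1-k}e_\theta\Big)\Big)=0 .
\]
\end{corollary}

\begin{proof}
Put $c=kw/(1-k)$ and $A_c=f+\ell-ce_\theta$. Here $\dot M=0$, and $U$ fixes $e_\theta$. So \eqref{eq:mon} says that $\Ad(u^{-1})A_c$ has no component in $\mf g_1\oplus\mf g_2$ and that its product with $\tv$ is $k$. Since $\ad e_{-\theta}$ is injective on $\mf g_1\oplus\mf g_2$, this is equivalent to
\begin{equation}\label{eq:E}
[A_c,E]=-kE,\qquad\text{where }E=\Ad(u)e_{-\theta}.
\end{equation}

Conversely, let $E$ be an eigenvector of $\ad A_c$ which is conjugate to a root vector. By the Bruhat decomposition, $E\in\Ad(\exp\mf n_+)e_\beta$ for a root vector $e_\beta$. The term of lowest principal degree in the eigenvalue equation is $[f,e_\beta]=0$, so $\beta=-\theta$. As $\mf g_0\cap\mf n_+$ annihilates $e_{-\theta}$, the vector $E$ is proportional to $\Ad(u)e_{-\theta}$ for a unique $u\in U$.

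The function $k^{-n}\det(k+\ad X)$ is a homogeneous polynomial of degree $nh$ in $(k,X)$. It does not vanish at $(0,\Lambda)$, because $\Lambda$ is regular and semisimple. Let $P(k,c)$ be its value at $X=A_c$. For $c=-e^{hs}$, the element $A_c$ is conjugate to $e^s\Lambda+\ell$ by \eqref{eq:scale}. Hence $P$ has degree exactly $n$ in $c$, for every $k$.

The polynomial $P$ is monic in $k$, and $P(k,0)=\prod_\alpha(k+\alpha(\ell))$ has simple non-zero roots. So $P$ is squarefree, and $P(\cdot,c)$ has simple non-zero roots for all but finitely many $c$. Therefore, for all but finitely many $k$, the polynomial $P(k,\cdot)$ has $n$ distinct zeros $c$, none of which is $0$ or one of these exceptional values. For each of them $A_c$ is regular semisimple, and the eigenspace of $\ad A_c$ for $-k$ is a single root space. Each zero thus gives exactly one solution of \eqref{eq:E}, and there are no other solutions.
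\end{proof}

\end{document}
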